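\documentclass[aps,prd,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\arccot}{\operatorname{arccot}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\br}[1]{\langle #1\rangle}
\begin{document}

\title{Speed of sound in a spherical Bose--Einstein condensate, from phonons to free particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain the speed of sound of a Bose--Einstein condensate in an isotropic harmonic trap from the overtones of its excitation spectrum. We prove that the Bogoliubov frequencies obey a Bohr--Sommerfeld rule, with an error bound that is uniform in the interaction strength, the energy and the angular momentum. By a known theorem, these frequencies are the excitation energies of the $N$--body Hamiltonian in the Gross--Pitaevskii limit. The speed of sound follows in closed form. Its leading dispersion is of order $(\hbar\Omega/\mu)^{3/2}$. We also find the sharp range of the hydrodynamic spectrum: for large radial quantum number $n$, its error is small compared with the level spacing up to the threshold $n(n+\ell)^9\sim(\mu/\hbar\omega)^6$. The dependence on temperature is obtained within the two--gas model.
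\end{abstract}

\maketitle

\section{Introduction}

Sound is the simplest collective motion of a quantum gas, and its speed is a direct probe of the interaction between the atoms. In a uniform condensate this speed is $\sqrt{\mu/m}$, where $\mu$ is the chemical potential. In a trap the density falls to zero at a soft surface, and every standing wave is reflected there. A speed of sound for the whole cloud therefore requires control of the surface as well as of the bulk.

Camacho \cite{Camacho} estimated this speed and its temperature dependence for an isotropic trap. He evaluated the $N$--body Hamiltonian on the two lowest oscillator levels and differentiated the energy with respect to a volume assigned to the cloud. The truncation presupposes a weak interaction, and the result has neither a frequency dependence nor an error estimate.

More is known about the spectrum. For a strong interaction, Stringari \cite{Stringari} found the hydrodynamic frequencies
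\begin{equation}
\Omega^2=\omega^2\,(2n^2+2n\ell+3n+\ell).\label{str}
\end{equation}
Corrections at fixed quantum numbers were studied in \cite{FF,ZS}, and a one--dimensional convergence theorem was proved in \cite{GP}. Nam and Triay \cite{NT}, and Brennecke, Schlein and Schraven \cite{BSS}, derived the Bogoliubov equations in a trap from the $N$--body problem.

The work closest to ours is that of Csord\'as, Graham and Sz\'epfalusy \cite{CGS1,CGS2} (see also \cite{Fliesser}). They derived, formally, a Bohr--Sommerfeld rule for the spherical trap from the Thomas--Fermi density. They also noted that the levels can be shifted considerably when a turning point approaches the surface. For sound this is the essential difficulty. When the wavelength at the surface is comparable to the thickness of the surface layer, both the Thomas--Fermi and the WKB approximations fail there, and a phase error of order one cannot be excluded by those methods. Diallo and Henkel \cite{DH,Henkel} studied this reflection numerically for a flat surface and found a small phase shift. We know of no error bound for the rule.

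Here we prove the rule for the exact Gross--Pitaevskii condensate, with an error that is uniform in all parameters. The main step is to follow an eigenvalue while an artificial wall is moved through the surface layer. We then deduce the speed of sound at every frequency and the range of validity of (\ref{str}). The rule itself and its action integral belong to \cite{CGS1,CGS2}. Our contribution is the proof, the uniform bound and their consequences.

\section{Mean field theory and sound modes in a trap}

Consider $N$ bosons with Hamiltonian
\begin{equation}
H=\sum_i\Bigl(\frac{p_i^2}{2m}+\frac12m\omega^2r_i^2\Bigr)+\sum_{i<j}N^2v\bigl(N(\vec r_i-\vec r_j)\bigr).\label{H}
\end{equation}
The function $v\ge0$ is nonzero, radial, integrable and compactly supported. The scattering length $a$ of the pair potential is such that $Na$ is fixed. With $U_0=4\pi\hbar^2a/m$, the condensate wave function $\phi>0$ is the radial solution of
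\[
\mathcal D\phi=0,\qquad \mathcal D=-\frac{\hbar^2}{2m}\nabla^2+\frac12m\omega^2r^2+U_0\phi^2-\mu,\qquad \int\phi^2=N .
\]
Theorem 1 of \cite{NT} states that the excitation energies of $H$ below any fixed bound are, up to $O(N^{-1/16})$, the finite sums of positive eigenvalues of
\[
\bigl[\mathcal D^{1/2}(\mathcal D+2U_0\phi^2)\mathcal D^{1/2}\bigr]^{1/2}.
\]
We denote the eigenvalues with angular momentum $\ell$ by $\hbar\Omega_{n\ell}$, $n=0,1,\dots$, in increasing order, with $\Omega_{00}=0$. Our results thus apply to (\ref{H}) when the limit $N\to\infty$ is taken first. The coupling $Na$ is arbitrary.

The overtones of a uniform spherical resonator are spaced by $\pi$ times the speed of sound divided by the radius. Accordingly we define
\begin{equation}
c_s=\frac{R_{\rm TF}}{\pi}\,(\Omega_{n+1,0}-\Omega_{n,0}),\qquad R_{\rm TF}=\sqrt{\frac{2\mu}{m\omega^2}}.\label{cdef}
\end{equation}
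We use the parameters
\[
M=\frac{\mu}{\hbar\omega}>\frac32,\qquad W=\frac\Omega\omega,\qquad \epsilon=\frac{\hbar\Omega}{\mu},\qquad \lambda=\ell+\frac12 .
\]

In the proof, lengths are measured in units of the surface thickness $\delta=(\hbar^2/2m^2\omega^2R_{\rm TF})^{1/3}$, and energies in units of $\hbar^2/2m\delta^2$. The radius becomes $R=2M^{2/3}>2$, and $\hbar\Omega$ becomes $E=W\sqrt{2/R}$. Put
\[
x=R-r,\qquad \br x=1+|x|,\qquad y=\frac{R^2-r^2}{2R},\qquad L=\frac{\ell(\ell+1)}{r^2}.
\]
The rescaled condensate $\eta$ satisfies $\nabla^2\eta=U\eta$, where $U=\rho-y$ and $\rho=\eta^2$. The function $w=(r\eta)'/(r\eta)$ obeys $w'+w^2=U$. The radial Bogoliubov equations are
\begin{equation}
f''=(U+L)f-Eg,\qquad g''=(U+L+2\rho)g-Ef.\label{bdg}
\end{equation}
They belong to the quadratic form
\[
Q_E=A[f]+B[g]-2E\!\int\! fg,\qquad A[f]=\int\bigl[(f'-wf)^2+Lf^2\bigr],\qquad B[g]=A[g]+2\!\int\!\rho g^2 ,
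\]
with $f(0)=g(0)=0$. Minimizing over $g$ gives $A-E^2B^{-1}$. Hence, for $E>0$, the index of $Q_E$ (its number of negative directions) equals the number of eigenvalues $E_{n\ell}<E$.

The same holds on a ball $r<r_0$ or a shell $r>r_0$. We call the wall at $r_0$ \emph{fixed} if $f=g=0$ there, and \emph{free} if no condition is imposed on the form. Splitting the half--line with a fixed wall can only lower the total index. Splitting it with a free wall can only raise it.

The classical wave number $k$ and the action $S$ are defined by
\begin{equation}
k^2=K-\frac{\lambda^2}{r^2},\qquad
K=\begin{cases}\sqrt{E^2+y^2}-y,&r\le R,\\ E+y,&r\ge R,\end{cases}\qquad
S(E)=\int_{k^2>0}k\,dr .\label{action}
\end{equation}
Let $S_{\rm in}$ and $S_{\rm out}$ be the contributions of $r<R$ and $r>R$. Both are nondecreasing in $E$.

\medskip\noindent\textbf{Theorem.} \emph{There are absolute constants $C$ and $\Xi_0$ with the following property. For any $M>3/2$, $\ell$ and $n$, define $E^*$ by $S(E^*)=\pi(n+\frac12)$, and put $\Xi=S_{\rm in}(E^*)$. If $\Xi\ge\Xi_0$, then}
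\begin{equation}
\bigl|S(E_{n\ell})-\pi(n+\tfrac12)\bigr|\le C\,\Xi^{-1/10}.\label{main}
\end{equation}

The only hypothesis is that many wavelengths fit inside the condensate. Below, $\lesssim$, $\asymp$, $O(\cdot)$, ``large'' and ``small'' refer to absolute constants. We show in Sec.~IV that $\Xi\gtrsim n$ for every $\ell$ when $E^*$ corresponds to $\epsilon\le1/2$, and that $\Xi+\lambda\gtrsim\sqrt n$ at all energies.

\section{Quantization of the sound modes}

We first bound the density and reduce (\ref{bdg}) to one equation where this is possible. We then treat the surface layer and join the pieces.

\medskip\noindent\textbf{Lemma 1.} \emph{Everywhere $|\rho-y_+|\lesssim\br x^{-2}$, where $y_+=\max(y,0)$. If $R$ is large and $-1\le x\le R/2$, then $\rho\asymp\br x$, $|w|\lesssim\br x^{-1}$ and $|w'|\lesssim\br x^{-2}$.}

\smallskip\noindent\emph{Proof.} For $\chi>0$, we have $\rho-y\le\nabla^2\chi/\chi$ at a local maximum of $\eta/\chi$, and the reverse inequality at a local minimum.

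On a ball of radius $s$ take $\chi=(s^2-|\vec z|^2)^{-1}$, with $\vec z$ measured from the center. Then $\nabla^2\chi/\chi\le8s^2\chi^2$, so the central value obeys $\rho\le\max y_++8/s^2$. The lowest Dirichlet eigenfunction of the ball gives in the same way $\rho\ge\min y-\pi^2/s^2$. Taking $s=|x|$ yields $\rho\le8/x^2$ for $r>R$. Taking $s=1$ yields $|\rho-y_+|\le C_0$ everywhere, for some constant $C_0$.

On $\{y\ge Y\}$, with $Y\ge4C_0$, put $\chi_\pm=\sqrt y\,(1\pm2C_0Y^2y^{-3})$. Then $\chi_-\le\eta\le\chi_+$ on the boundary, and
\[
|\nabla^2\chi_\pm/\chi_\pm|\lesssim y^{-2},\qquad \pm(\chi_\pm^2-y)\ge2C_0Y^2y^{-2}.
\]
For a large constant $Y$, this excludes a maximum of $\eta/\chi_+$ above $1$ and a minimum of $\eta/\chi_-$ below $1$. Since $x/2\le y\le x$ inside, the first claim follows.

Thus $|U|\lesssim\br x^{-2}$ for $x\ge-2$. If $|w|\br x$ were large at a point with $-1\le x\le R/2$, the solution of $w'=U-w^2$ would blow up within a distance $\br x/2$, which is impossible. This bounds $w$ and $w'$. Finally, $\rho\asymp\br x$ for large $x$ by the first claim, and the bound on $w$ extends this to $x\ge-1$. $\square$

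\medskip
The next step uses the separation into an open and a closed channel, as in \cite{DH}. In it, a wall is placed at $r_0=R-D$ with $0\le D\le R/2$ and $R$ large.

\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that $E+|x|$ is large throughout the half--line, the ball or the shell. There the index of $Q_E$ lies between the indices of the two scalar forms}
\[
\int\bigl[u'^2-(K-L\pm C\br x^{-2})u^2\bigr]\mp C\br D^{-1}u(r_0)^2 .
\]
\emph{The last term is present only for a free wall. A fixed wall imposes $u(r_0)=0$.}

\smallskip\noindent\emph{Proof.} Integration by parts replaces $(f'-wf)^2$ by $f'^2+Uf^2$ and a wall term $\pm w(r_0)f(r_0)^2$, and likewise for $g$. Let $\tilde\rho\ge0$ be a fixed smooth function of $y$ that equals $y_+$ for $|y|\ge1$. By Lemma 1, replacing $\rho$ by $\tilde\rho$ changes the potential matrix by $O(\br x^{-2})$. The new matrix has eigenvalues
\[
L+2\tilde\rho-y\mp\sqrt{E^2+\tilde\rho^2}.
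\]
The lower one is $L-K+O(\br x^{-2})$, and the upper one is $\gtrsim E+|x|$.

Rotate $(f,g)$ into the eigenbasis, with components $(u,v)$. The angle $\theta=\frac12\arccot(\tilde\rho/E)$ satisfies $\theta'^2+|\theta''|\lesssim\br x^{-2}$. Up to the sign of $\theta$,
\[
f'^2+g'^2=u'^2+v'^2+\theta'^2(u^2+v^2)+2\theta'(uv'-u'v).
\]
Setting $v=0$ gives the lower bound on the index. For the upper bound, integrate the last term by parts to obtain $4\theta'uv'+2\theta''uv$ and a wall term of size $\br D^{-1}|uv|$. Now use $|4\theta'uv'|\le\frac12v'^2+8\theta'^2u^2$ and $2|uv|\le u^2+v^2$. The terms in $u$ have the stated form. The terms in $v$ have a nonnegative sum, by the trace inequality and the size of the upper eigenvalue. $\square$

\medskip
We must therefore count the zeros of solutions of
\begin{equation}
u''+(k^2+q)u=0,\qquad |q|\lesssim r^{-2}+\br x^{-2},\label{scal}
\end{equation}
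where more precisely $q=1/(4r^2)+O(\br x^{-2})$. For the solution regular at the origin, define the Pr\"ufer angle by $\tan\vartheta=ku/u'$, with the branch for which $\lfloor\vartheta/\pi\rfloor$ counts the zeros already passed. For the solution decaying at infinity, use the same definition with the direction of $r$ reversed.

We use two standard estimates (\cite{Olver}, Chaps.~6 and 11). Write $P=k^2$.

\smallskip
(i) Suppose that $|P'|\lesssim P/d$, $|P''|\lesssim P/d^2$ and $|q|\lesssim d^{-2}$ on an interval, for some function $d(r)>0$. Then $\vartheta$ increases by $\int k\,dr$, with an error bounded by a constant times $\int dr/(kd^2)$ plus the end values of $1/(kd)$.

\smallskip
(ii) Suppose that $P=(r-r_t)P_1$ on $|r-r_t|\le s$, with $P_1\asymp P_1(r_t)$, $s|P_1'|+s^2|P_1''|\lesssim|P_1|$ and $|q|\lesssim s^{-2}$. Let $\Gamma=|P_1(r_t)|^{1/2}s^{3/2}$ be large. A solution that enters from the forbidden side positive and growing reaches the other end with $\vartheta=\int k\,dr+\pi/4+O(1/\Gamma)$.

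\smallskip
Let $r_\mp$ be the inner and outer zeros of $k$. Let $r_a$ be the smaller positive root of $E+y=\lambda^2/r^2$.

\medskip\noindent\textbf{Lemma 3.} \emph{(a) Let $r_0=R-D$, with $0\le D\le R/2$ and $E+D\ge1$. If $\xi=\int_{r_-}^{r_0}k\,dr$ and $h=k(r_0)\br D$ are large, the regular solution has}
\[
\vartheta(r_0)=\xi+\pi/4+O(h^{-1}+\xi^{-1/2}).
\]
\emph{(b) If $h=k(R)$ and $h(R-r_a)$ are large, the decaying solution has}
\[
\vartheta(R)=S_{\rm out}+\pi/4+O\bigl(h^{-1}+[h(R-r_a)]^{-1}\bigr).
\]

\noindent\emph{Proof.} (a) Put $d_1=\min(r,\br x)$. For $r\le r_0$ we have $K'=Kr/(R\sqrt{E^2+y^2})$ and $\sqrt{E^2+y^2}\gtrsim\br x$. Differentiation gives
\[
P'>0,\qquad d_1|P''|+d_1^2|P'''|\lesssim P'.
\]
Thus $P'$ changes by a bounded factor over a distance $d_1/2$, and (i) applies with $d=\min(r-r_-,\br x)$.

The function $1/(r^2K)=(\sqrt{E^2+y^2}+y)/(E^2r^2)$ is a product of positive, decreasing, convex functions of $r^2$. Hence $P/K$ is concave in $r^2$, and it vanishes at $r_-$. Also $K\asymp E^2/(E+x)$. It follows that
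\begin{equation}
k(\tilde r)^2\br{\tilde x}\lesssim k(r)^2\br x\qquad\text{if}\quad \tfrac12(r_-+\tilde r)\le r\le\tilde r\le r_0 .\label{I}
\end{equation}
Let $r_1$ lie in the first half of $[r_-,r_0]$. On that half $d=r-r_-$. On the second half apply (\ref{I}) with $\tilde r=r_0$. Since $k$ increases, the error in (i) on $[r_1,r_0]$ is
\begin{equation}
O\bigl([k(r_1)(r_1-r_-)]^{-1}+h^{-1}\bigr).\label{err}
\end{equation}
It remains to find the angle at a suitable $r_1$.

If $\lambda>\sqrt\xi/4$, take $s=\frac12\min(r_-,r_0-r_-)$ and $r_1=r_-+s$. Then (ii) applies at $r_-$, with $\Gamma\asymp k(r_1)s$. If $s=r_-/2$, the inequality $P'\ge2\lambda^2/r^3$ gives $\Gamma\ge\lambda/2$. Otherwise $r_1$ is the midpoint, and integrating (\ref{I}) gives $\xi\lesssim k(r_1)s$. In both cases $\Gamma\gtrsim\sqrt\xi$. For $r\le r_--s$, both $-P$ and $-r^2P$ decrease with $r$, so $-P\gtrsim\Gamma^2(r^{-2}+\br x^{-2})$. The regular solution is therefore positive and growing there, as (ii) requires.

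If $\lambda\le\sqrt\xi/4$, put $k_0=\sqrt{K(0)}$ and $r_1=\sqrt\xi/k_0$. Since $\xi\lesssim k_0R$, we have $r_1\lesssim R/\sqrt\xi$. On $(0,r_1)$ this gives $K+O(\br x^{-2})=k_0^2[1+O(1/\xi)]$. By Sturm comparison, $\vartheta(r_1)$ lies between the angles of two free waves $rj_\ell(\tilde kr)$ with $\tilde k=k_0[1+O(1/\xi)]$. Their actions at $r_1$ differ from the true one by $O(\xi^{-1/2})$. For a free wave, the angle minus the action tends to $\pi/4$ at infinity. Applying (i) on $[r_1,\infty)$ with $d=r$ shows that it equals $\pi/4+O(\xi^{-1/2})$ at $r_1$.

In either case, (\ref{err}) proves (a).

(b) Outside, $P=(r^2-r_a^2)(r_+^2-r^2)/(2Rr^2)$ is concave. Put $s=(r_+-R)/2$. The bound $h^2\le(r_+^2-R^2)/2R$ gives $s\ge1/2$, and concavity gives $P\ge h^2/2$ on $[R,R+s]$. The factorization shows that (ii) applies at $r_+$ with $\Gamma\gtrsim hs$. Beyond $r_++s$, the term $-P$ dominates $q$. On $[R,R+s]$ apply (i) with $d=\min\{r-R+\min(1,R-r_a),\,r_+-r\}$. Adding the errors proves (b). $\square$

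\medskip
Lemma 3 fails at the surface when $k(R)$ is of order one or less. To treat this case, define the action of a flat surface down to depth $t$:
\[
\kappa(E,t)=\sqrt{E^2+t^2}-t,\qquad
\Sigma(E,t)=\frac23E^{3/2}+\int_0^t\!\sqrt{\kappa(E,x)}\,dx=\frac{E^2}{\sqrt\kappa}-\frac{\kappa^{3/2}}3 .
\]
It satisfies
\begin{equation}
\partial_t\Sigma=\sqrt\kappa,\qquad\partial_E\Sigma=E/\sqrt\kappa,\qquad\Sigma\asymp E\sqrt{E+t}.\label{Sig}
\end{equation}
Let $E^{\rm fix}_j(t)$, $j=0,1,\dots$, be the eigenvalues of the shell $r>R-t$ with a fixed wall. Let $E^{\rm free}_j(t)$ be those with a free wall and with $L$ replaced by $0$.

\medskip\noindent\textbf{Lemma 4.} \emph{Put $\sigma=(j+\lambda)(D+j^{2/3})/R$ and $\gamma=j^{-1/3}+j\sigma$. If $\gamma$ is small, then}
\[
\Sigma(E_j^{\rm fix}(D),D)\le\pi(j+\tfrac34)+C\gamma,\qquad
\Sigma(E_j^{\rm free}(D),D)\ge\pi(j+\tfrac14)-C\gamma .
\]

\noindent\emph{Proof.} At $t=0$ and $E\asymp j^{2/3}$, Lemmas 2 and 3(b) apply with $h\asymp j^{1/3}$ and $R-r_a\ge1$. Moreover $S_{\rm out}=\frac23E^{3/2}+O(j\sigma)$. Hence at $t=0$ the two values of $\Sigma$ are $\pi(j+\frac34)+O(\gamma)$ and $\pi(j+\frac14)+O(\gamma)$.

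Now move the wall $r_0=R-t$ from $t=0$ to $t=D$, and let $E(t)$ be either eigenvalue. By continuity it suffices to control $d\Sigma/dt$ while $j\le\Sigma\le4j$. In this range
\begin{equation}
E\sqrt{E+t}\asymp j,\qquad E+t\gtrsim j^{2/3},\qquad\sqrt{\kappa(E,t)}\lesssim\frac{j}{j^{2/3}+t}.\label{band}
\end{equation}
Normalize the eigenfunction by $\int fg=1$, so that $A[f]=B[g]=E$. Put $J=f'-wf$ and
\[
\Pi=f'g'-(U+L)fg+\frac E2(f^2+g^2)+\frac{\rho J^2}{E}.
\]
(This combination is suggested by the integrability of the one--dimensional nonlinear Schr\"odinger equation in a linear potential \cite{CL}, but we do not use integrability.) From (\ref{bdg}), together with $J'=Lf-Eg-wJ$ and $\rho'=2\rho(w-1/r)$, we obtain the exact identity
\begin{equation}
\Pi'=-\Bigl(\frac rR+L'-\frac{2\rho}r\Bigr)fg+\frac{2\rho}E\Bigl(LfJ-\frac{J^2}r\Bigr).\label{Pi}
\end{equation}
Integrate it from $r_0$ to infinity, where $\Pi$ vanishes, and put $\sigma_t=(j+\lambda)\br t/R$. The last term contributes $O(\sigma_t)$, because $\rho\lesssim\br t$, $\sqrt L\lesssim\lambda/R$ and $A[f]=E$. The first bracket is $1+O(\br x/R)$. We therefore need a bound on $\int\br x|fg|$.

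For any function $F$ in the form domain,
\[
\int_R^\infty\br xF^2\lesssim\int_R^\infty(F'-wF)^2+F(R)^2 .
\]
Indeed, the integral on the right equals $\int_R^\infty(F'^2+UF^2)+w(R)F(R)^2$, and $U\ge|x|$ outside. Lemma 1 and the trace inequality on $[R,R+1]$ then give $\int\br xg^2\lesssim B[g]=E$.

For $f$, integrate $(f/r\eta)'=J/r\eta$ outward from the wall. Lemma 1 gives $f^2\lesssim f(r_0)^2+tE$ on $[r_0,R]$, and hence
\[
\int\br xf^2\lesssim\br t^2\bigl[f(r_0)^2+\br tE\bigr].
\]
The Cauchy--Schwarz inequality and (\ref{band}) now yield
\begin{equation}
|\Pi(r_0)-1|\lesssim\sigma_t\bigl(1+\sqrt E\,|f(r_0)|\bigr).\label{Pi1}
\end{equation}

After a translation of the shell, the forms depend smoothly on $t$ on a fixed domain. So $E(t)$ is locally Lipschitz, and for almost every $t$ its derivative is given by Hadamard's formula with a suitable eigenfunction. In the rest of the proof, all functions are evaluated at the wall.

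For a fixed wall, Hadamard's formula reads $dE/dt=-\frac12(f'^2+g'^2)$. The largest eigenvalue of a $2\times2$ matrix gives
\[
\Pi=f'g'+\frac\rho Ef'^2\le\frac{E}{2\kappa(E,\rho)}(f'^2+g'^2).
\]
Therefore, by (\ref{Pi1}),
\begin{equation}
\frac{dE}{dt}\le-\frac{\kappa(E,\rho)}E\,(1-C\sigma_t).\label{fix}
\end{equation}

For a free wall, $f'=wf$ and $g'=wg$, so $\Pi=\frac E2(f^2+g^2)-w'fg$. By Lemma 1 and (\ref{band}), $|w'|/E\lesssim j^{-2/3}\br t^{-3/2}$. Put $e_t=\sigma_t+j^{-2/3}\br t^{-3/2}$. Then (\ref{Pi1}) gives $\frac E2(f^2+g^2)=1+O(e_t)$. Hadamard's formula and the smallest eigenvalue of a $2\times2$ matrix give
\begin{equation}
\frac{dE}{dt}=\rho g^2-Efg\ge-\frac{\kappa(E,\rho)}2(f^2+g^2)\ge-\frac{\kappa(E,\rho)}E\,(1+Ce_t).\label{free}
\end{equation}

Finally, $|\rho-t|\lesssim\br t^{-2}+t^2/R$ and $\partial_\rho\ln\kappa=-(E^2+\rho^2)^{-1/2}$. Hence $\kappa(E,\rho)=\kappa(E,t)[1+O(e_t)]$. By (\ref{Sig}),
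\[
\frac{d\Sigma}{dt}=\sqrt\kappa\Bigl(1+\frac E\kappa\frac{dE}{dt}\Bigr),
\]
and the leading terms cancel. Thus (\ref{fix}) gives $d\Sigma/dt\le Ce_t\sqrt\kappa$, and (\ref{free}) gives $d\Sigma/dt\ge-Ce_t\sqrt\kappa$. By (\ref{band}), the integral of $e_t\sqrt\kappa$ is $O(\gamma)$. $\square$

\medskip\noindent\emph{Proof of the theorem.} Fix $E$ with $\Xi=S_{\rm in}(E)$ large, and put $\alpha=C_1\Xi^{-1/10}$ with a large constant $C_1$. We show that
\begin{equation}
\begin{aligned}
S(E)\ge\pi(n+\tfrac12)+\alpha&\ \Rightarrow\ \operatorname{index}Q_E\ge n+1,\\
S(E)\le\pi(n+\tfrac12)-\alpha&\ \Rightarrow\ \operatorname{index}Q_E\le n .
\end{aligned}\label{count}
\end{equation}
Since $S_{\rm in}$ changes by no more than $S$ does, applying this on both sides of $E^*$ proves (\ref{main}). Let $h=k(R)$.

\emph{Case $h\ge\Xi^{1/10}$.} Here $E\ge h^2$ is large, so Lemma 2 applies on the half--line. Inside, $k\le h$ and $r_-\ge r_a$, so $h(R-r_a)\ge\Xi$. By Lemma 3, the two angles at $R$ add up to $S+\pi/2+O(\Xi^{-1/10})$ for each scalar form. Its index is the number of positive multiples of $\pi$ below this sum. This gives (\ref{count}).

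\emph{Case $h<\Xi^{1/10}$.} Suppose first that $\lambda^2/R^2>E/2$. On $[r_-,R]$ we would have $K>E/2$, $y<3E/4$ and $r>R/\sqrt2$, so that $P'\ge K'\gtrsim1$. This would give $R-r_-\lesssim h^2$ and $\Xi\lesssim h^3$, a contradiction. Therefore $E\le2h^2\le2\Xi^{1/5}$.

Next, $K\le E^2/2y$ inside, and integration gives $\Xi\le\frac\pi2(\sqrt{E^2R+\lambda^2}-\lambda)$. Thus
\begin{equation}
E^2R\gtrsim\Xi\,(\Xi+\lambda).\label{ER}
\end{equation}
Take $j=\lceil10\,\Xi^{3/10}\rceil$, and consider any $D$ with $|\Sigma(E,D)-\pi j|\le\pi$. Since $\Sigma\le\frac23E^{3/2}+D\sqrt E$ and $E^{3/2}<0.3j$, we have $D\ge E$. Then $E\sqrt D\asymp j$ and $D\gtrsim j^{2/3}$. By (\ref{ER}),
\[
\sigma\lesssim\frac{j^2(j+\lambda)}{E^2R}\lesssim\frac{j^2}\Xi,\qquad\gamma\lesssim\Xi^{-1/10}.
\]

For $0\le x\le D$ we have $K/\kappa(E,x)=1+O(D/R)$ and
\[
\frac{\lambda^2}{r^2K}\lesssim\frac{\lambda^2D}{R^2E^2}\lesssim\sigma^2 .
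\]
In the allowed region outside, $k^2=E-|x|+O(\sigma E)$. So the true action of the shell is $\Sigma(E,D)+O(j\sigma)$, and $k(r_0)D\asymp j$. The action of the ball is
\[
\xi=S-\Sigma(E,D)+O(\gamma)\ge\Xi/2 .
\]
Lemmas 2 and 3(a) apply in the ball, and the wall term changes the boundary angle by $O(1/j)$. Up to an error $O(\Xi^{-1/10})$ in $\xi$, the index of the ball is the number of integers $i\ge0$ with $\pi(i+\frac34)<\xi$ for a fixed wall, and with $\pi(i+\frac14)<\xi$ for a free wall.

If $S\ge\pi(n+\frac12)+\alpha$, choose $D$ with $\Sigma(E,D)=\pi(j+\frac34)+\alpha/3$ and insert a fixed wall. By Lemma 4 the shell has index at least $j+1$. Since $\xi\ge\pi(n-j-\frac14)+\alpha/3$, the ball has index at least $n-j$.

If $S\le\pi(n+\frac12)-\alpha$, choose $D$ with $\Sigma(E,D)=\pi(j+\frac14)-\alpha/3$ and insert a free wall. Dropping $L$ in the shell can only raise its index, so by Lemma 4 that index is at most $j$. Since $\xi\le\pi(n-j+\frac14)-\alpha/3$, the ball has index at most $n-j$.

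Adding the indices proves (\ref{count}). $\square$

\section{Speed of sound at finite frequency and temperature}

We now evaluate the action. Put
\[
b=\frac\lambda{2M},\qquad p=\sqrt{\epsilon-b^2},\qquad\nu=\sqrt{\epsilon^2+2b^2},
\]
and assume $b^2<\epsilon$, so that the orbit enters the condensate. With $z=r^2/R^2$, $\hat K=2K/R$ and $G=z\hat K$, we have $S=M\int\sqrt{G-b^2}\,d\ln z$. Here $G=\frac12(\hat K^2+2\hat K-\epsilon^2)$ inside and $G=\hat K(1+\epsilon-\hat K)$ outside. In $d\ln z=d\ln G-d\ln\hat K$ the first term integrates to zero between the turning points. Therefore
\[
\frac SM=\int_0^\epsilon\Bigl[\bigl(\hat K(1+\epsilon-\hat K)-b^2\bigr)_+^{1/2}-\bigl(\tfrac12(\hat K^2+2\hat K-\nu^2)\bigr)_+^{1/2}\Bigr]\frac{d\hat K}{\hat K}.
\]
The integrals are elementary. With $\arccot$ taking values in $(0,\pi)$,
\begin{align}
\frac SM={}&\frac{1+\epsilon}2\arccot\frac{1-\epsilon}{2p}-\frac1{\sqrt2}\artanh\frac{\sqrt2\,p}{1+\epsilon}\nonumber\\
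&+\frac\nu{\sqrt2}\arccot\frac{\nu^2-\epsilon}{\sqrt2\,\nu p}-b\arccot\frac{2b^2-\epsilon-\epsilon^2}{2bp},\label{S}\\
\frac{\partial S}{\partial W}={}&\frac12\arccot\frac{1-\epsilon}{2p}+\frac\epsilon{\sqrt2\,\nu}\arccot\frac{\nu^2-\epsilon}{\sqrt2\,\nu p}.\label{dS}
\end{align}
At $b=0$ the last expression is
\begin{equation}
\tau(\epsilon)=\arctan\sqrt\epsilon+\frac1{\sqrt2}\arccot\frac{\epsilon-1}{\sqrt{2\epsilon}}
=\frac\pi{\sqrt2}-\int_0^\epsilon\frac{\sqrt t\,dt}{(1+t)(1+t^2)} .\label{tau}
\end{equation}
The second form follows by differentiation. The function $\tau$ decreases from $\pi/\sqrt2$ to $\pi/2$, and $|\epsilon\tau'|\le1/4$. Since $S$ decreases with $b$, we also have $S\le\pi W/\sqrt2$.

We can now verify the two bounds on $\Xi$ announced in Sec.~II. For $\epsilon\le1/2$, we have $dG/dz\le3/2$ inside and $dG/dz\le-1/2$ outside. Hence $S_{\rm in}\ge\frac49Mp^3$ and $S_{\rm out}\le\frac43Mp^3$, so that $\Xi\ge\frac\pi4(n+\frac12)$. At any energy, $K\ge K(0)$ inside gives $S_{\rm in}\ge R\sqrt{K(0)}-\pi\lambda/2$. At $E^*$,
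\[
R\sqrt{K(0)}\gtrsim\min(W,\sqrt{MW})\gtrsim\sqrt n .
\]

Take $\ell=0$. Since $W\gtrsim n$, both $b^2/\epsilon$ and $b^2/\epsilon^2$ are $O(1/n)$, and (\ref{dS}) equals $\tau(\epsilon)+O(1/n)$. Subtracting (\ref{main}) for two consecutive levels and using the mean value theorem gives our formula for the speed of sound.

\medskip\noindent\textbf{Corollary 1.} \emph{As $n\to\infty$, uniformly in the interaction strength,}
\begin{equation}
c_s=\sqrt{\frac{2\mu}m}\;\frac{1+O(n^{-1/20})}{\tau(\hbar\Omega_{n0}/\mu)} .\label{cs}
\end{equation}
\emph{For $\hbar\Omega_{n0}\le\mu/3$ the error is $O(n^{-1/10})$.}

\medskip
Thus the radial level spacing, $\pi\omega/\tau$ to leading order, rises from $\sqrt2\,\omega$ to $2\omega$ along one universal curve. For small $\epsilon$ the leading term of (\ref{cs}) is
\begin{equation}
\frac2\pi\sqrt{\frac\mu m}\,\Bigl[1+\frac{2\sqrt2}{3\pi}\,\epsilon^{3/2}+O(\epsilon^{5/2})\Bigr].\label{low}
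\end{equation}
The prefactor is the harmonic mean of the local hydrodynamic speed along a radius. The dispersion is of order $\epsilon^{3/2}$, whereas in a uniform condensate it is of order $\epsilon^2$.

The theorem also measures the error of (\ref{str}) in units of the radial level spacing. Define the defect $\Delta_{n\ell}$ by requiring that (\ref{str}), with $n$ replaced by $n+\Delta_{n\ell}$, give the exact frequency $\Omega_{n\ell}$. Put $\beta=b^2/\epsilon$. For small $\epsilon$ and $\beta$, Eq.~(\ref{S}) has the form
\[
\frac SM=\pi\Bigl(\frac\nu{\sqrt2}-b\Bigr)+\epsilon^{3/2}F(\epsilon,\beta),
\]
with $F$ analytic at the origin. Expanding (\ref{S}) at fixed $\beta$, and using (\ref{tau}) at $\beta=0$, gives
\[
F(0,\beta)=\bigl(\tfrac12-\beta\bigr)\sqrt{1-\beta}-\frac{\arcsin\sqrt\beta}{2\sqrt\beta}=-\frac43\beta+O(\beta^2),\qquad
F(\epsilon,0)=-\frac4{15}\epsilon+O(\epsilon^2).
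\]
Consequently
\begin{equation}
S=S_H(W)-\frac4{15}X(W)\,[1+O(\epsilon+\beta)],\label{exp}
\end{equation}
where
\[
S_H=\frac\pi2\bigl(\sqrt{2W^2+\lambda^2}-\lambda\bigr),\qquad X=\frac{W^{1/2}\,(W^2+\frac54\lambda^2)}{M^{3/2}} .
\]
These functions satisfy $X/S_H\asymp(\epsilon+\beta)^{3/2}$ and $1\le d\ln S_H/d\ln W\le2$.

Let $W_0$ be the value of $W$ given by (\ref{str}), and let $X_0=X(W_0)$. Since $2W_0^2+\lambda^2=(2n+1+\lambda)^2-2$, we have $S_H(W_0)=\pi(n+\frac12)+O(1/n)$. The same identity holds with $n+\Delta_{n\ell}$ in place of $n$ at the exact frequency.

Suppose that $n$ is large and $X_0/n$ is small. Then $\epsilon+\beta\asymp(X_0/n)^{2/3}$ on $[W_0/2,2W_0]$, and (\ref{exp}) places the solution of $S=\pi(n+\frac12)$ inside this interval. The theorem applies with $\Xi\gtrsim n$ and gives
\[
\Delta_{n\ell}=\frac4{15\pi}X(W)[1+O(\epsilon+\beta)]+O(n^{-1/10}).
\]
Since $W/W_0-1=O(|\Delta_{n\ell}|/n)$, we may replace $X(W)$ by $X_0$.

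\medskip\noindent\textbf{Corollary 2.} \emph{If $n$ is large and $X_0/n$ is small, then, uniformly in $\ell$ and $M$,}
\begin{equation}
\Delta_{n\ell}=\frac4{15\pi}X_0\Bigl[1+O\bigl((X_0/n)^{2/3}\bigr)\Bigr]+O(n^{-1/10}).\label{def}
\end{equation}
\emph{In this range, as $n\to\infty$, the defect tends to zero if and only if $n(n+\ell)^9/M^6\to0$.}

\medskip
The last statement follows from $W_0^2\asymp n(n+\ell)$, which gives $X_0^4\asymp n(n+\ell)^9/M^6$. The threshold $X_0\asymp1$ lies well inside the range of the corollary. For fixed $\ell$ it is $n\asymp M^{3/5}$. This is far beyond $n\asymp M^{1/3}$, where the wavelength at the surface reaches the thickness of the layer and the derivation of (\ref{str}) ceases to apply there.

We turn to temperature. Deuchert, Seiringer and Yngvason \cite{DSY} studied the Gibbs state of (\ref{H}) as $N\to\infty$ at fixed $T/T_c$, where $k_BT_c=\hbar\omega[N/\zeta(3)]^{1/3}$. They proved that its one--particle density matrix is, up to $o(N)$ in trace norm, that of the ideal gas with the condensate replaced by the Gross--Pitaevskii minimizer for
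\[
N_0=N\,[1-(T/T_c)^3]
\]
atoms. Let $\mu(T)$ be the chemical potential of this minimizer.

At this point we make one modelling assumption, which we do not derive from (\ref{H}). As in the two--gas model \cite{Dodd}, we take the oscillations of the condensate to be those of a pure condensate of $N_0$ atoms. Our bounds are uniform in the coupling, so they hold in this model for all $0\le T<T_c$ with the same constants:
\begin{equation}
c_s(\Omega,T)=\sqrt{\frac{2\mu(T)}m}\;\frac{1+O(n^{-1/20})}{\tau\bigl(\hbar\Omega/\mu(T)\bigr)} .\label{csT}
\end{equation}
At fixed $\Omega$, the logarithmic derivative of the leading term with respect to $\mu$ is $\frac12+\epsilon\tau'/\tau\ge\frac12-\frac1{2\pi}>0$. Since $\mu$ grows with $N_0$, this term decreases with temperature at every frequency.

For a large condensate, with $a_{\rm ho}=\sqrt{\hbar/m\omega}$, one has the familiar expression $\mu(T)\simeq\frac12\hbar\omega(15N_0a/a_{\rm ho})^{2/5}$. The phonon limit of (\ref{csT}) then scales as $[1-(T/T_c)^3]^{1/5}$. Equation (\ref{csT}) also covers the approach to $T_c$, where this expression for $\mu(T)$ fails.

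\section{Discussion and conclusions}

Equation (\ref{cs}) replaces the estimate of \cite{Camacho} by a speed of sound that is defined through the spectrum, holds at any interaction strength and has a proved error bound. The theorem behind it shows that the surface layer does not spoil the semiclassical rule of \cite{CGS1,CGS2}, even where the approximations used to derive that rule break down. The reason is the cancellation between (\ref{Sig}) and the inequalities (\ref{fix}) and (\ref{free}).

As an illustration, take $5\times10^6$ sodium atoms with $a=2.75$~nm in a trap with $\omega=2\pi\times100$~Hz, so that $M\simeq50$. The leading term of (\ref{cs}) is about $5.9$~mm/s in the phonon limit and $6.9$~mm/s at $\hbar\Omega=\mu$. At $T=0.9\,T_c$, the two--gas model lowers the first value to about $4.6$~mm/s. These numbers should not be compared directly with the measurements of \cite{Andrews}, which concern pulses along the axis of an elongated cloud.

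The result has three limitations. First, it is asymptotic in $\Xi$, so it says nothing about the lowest modes or about orbits that barely enter the condensate. Second, we have not evaluated the constants, and we do not expect the exponent $1/10$ to be optimal. Third, (\ref{csT}) rests on the two--gas model, whereas (\ref{main}), (\ref{cs}) and (\ref{def}) need no such assumption. That model omits the damping and the frequency shifts caused by the thermal cloud. These are the subject of the Zaremba--Nikuni--Griffin theory \cite{ZNG}, and estimating them uniformly in frequency is a natural next problem.

\end{document}
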